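\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\G}{\mathscr G}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
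\newcommand{\proofof}[1]{\par\medskip\noindent{\bf Proof of #1.}\ }
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}\ }
\newcommand{\cqfd}{\hfill$\Box$\par\medskip}

\title{Which gradient fields are electric fields\\ of an isotropic conductor?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when a gradient field $\nabla u$, given in an open set of $\RR^d$, solves $\dv(\si\nabla u)=0$ for some positive, locally bounded, scalar conductivity $\si$. Briane, Milton and Treibergs proved that smooth, periodic, non-vanishing gradients have this property. Assuming only that $\De u$ is locally bounded, we show that $\si$ exists if and only if almost every trajectory of $\nabla u$ is a closed subset of the domain. We also characterize the fields for which $\si$ can be bounded from below, both locally and in the torus, and we turn this characterization into pointwise conditions at the critical points. A periodic gradient with a smooth Morse--Bott potential admits in $\RR^d$ a conductivity locally bounded from above and below exactly when $\De u$ vanishes on the critical set. In dimension two, a smooth non-constant potential admits such a conductivity near a critical point exactly when it has there a leading Taylor term which is harmonic.
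\end{abstract}

\noindent{\bf Keywords:} Isotropic conductivity, Electric field, Gradient flow, Critical points
\par\medskip\noindent
{\bf Mathematics Subject Classification:} 35R30, 35F05, 37C10, 78A30

\section{Introduction}
The potential $u$ in a conductor with scalar conductivity $\si$ obeys
\begin{equation}\label{cond}
\dv(\si\nabla u)=0.
\end{equation}
When $u$ is given and $\si$ is unknown, this is a transport equation. It arises in that form in parameter identification (see, {\em e.g.}, \cite{Ric,Ale}), and also in the theory of composites, where constraints on the local fields are a source of bounds on effective properties. Briane, Milton and Treibergs \cite{BMT} called $\nabla u$ {\em isotropically realizable} when \eqref{cond} has a positive, locally bounded solution $\si$, and asked which fields are realizable. Their main result (\cite{BMT}, Theorem~2.14) gives the isotropic realizability in $\RR^d$ when $u\in C^3(\RR^d)$ and $\nabla u$ is periodic and nowhere zero. Under the same hypotheses they showed (Theorem~2.16) that a bound on the integral of $\De u$ along the gradient flow is sufficient for a periodic conductivity bounded from above and below, and is necessary for a periodic conductivity of class $C^1$.

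The closest later results are three papers of Briane. In \cite{Bri2} the hypotheses are relaxed to the following: $\nabla u$ is uniformly continuous, $\De u\in L^\infty(\RR^d)$ and $\inf|\nabla u|>0$. In \cite{Bri3} the lower bound on $|\nabla u|$ is replaced by sign and comparison conditions on the partial derivatives; if critical points are present, the conductivity is obtained only between consecutive critical levels. In \cite{Bri1} the realizability near a saddle point, in dimensions two and three, is reduced under additional assumptions to the boundedness of an integral along the flow, and this boundedness is checked for potentials $f(x_1)+g(x_2)$. The same paper conjectures that the sufficient condition for the torus survives the presence of isolated critical points. For smooth {\em anisotropic} coefficients there is a different theory, which goes back to Calabi \cite{Cal}.

In Section~\ref{s.gen} we answer the question for every potential with a locally bounded Laplacian, in every open set $\Om$. We prove (see Theorem~\ref{thm.main}) that
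\begin{center}
\em $\nabla u$ is isotropically realizable in $\Om$ if and only if\\ almost every trajectory of $\nabla u$ is a closed subset of $\Om$.
\end{center}
Nothing is assumed about periodicity, the critical set, or the behavior near the boundary or at infinity. In particular, all non-vanishing gradients in this class are realizable, and so are the gradients of all Morse functions without local extrema. The bound on $\De u$ cannot be replaced by $\De u\in L^p_\loc$ for all finite $p$. We then characterize the fields for which $\si^{-1}$ can also be taken locally bounded (see Theorem~\ref{thm.strong}). In the torus we obtain necessary and sufficient conditions together with the least possible contrast (see Theorem~\ref{thm.torus}), and no restriction on the critical set is needed.

In Section~\ref{s.crit} we look for conditions which can be checked without integrating the flow, for conductivities bounded from below. The local problem is solved in any dimension at critical points of any order whose leading Taylor term is generic (see Theorem~\ref{thm.loc}), and in dimension two at all critical points of smooth potentials (see Theorem~\ref{thm.plane}). Finally, we pass from local to global realizability (see Theorem~\ref{thm.glob}). For a Morse--Bott potential of class $C^{2,\al}$ with a periodic gradient, the non-vanishing hypothesis of \cite{BMT} is thereby replaced by the necessary and sufficient condition
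\[
\De u=0\quad\mbox{wherever}\quad\nabla u=0.
\]

Unless continuity is stated, our conductivities are only measurable, and Example~\ref{exa.quintic} shows that this cannot be avoided. We do not treat the discontinuous gradients considered in \cite{Bri2}, and for $d\geq 3$ the most degenerate critical points are covered only by the criteria of Section~\ref{s.gen}.

Several tools are borrowed. The use of the gradient flow comes from \cite{BMT}, and its combination with the DiPerna--Lions theory \cite{DiLi} from \cite{Bri2}. Taking an extremum along each orbit is a classical way of solving a cohomological equation, in the spirit of \cite{GoHe}. The necessity in Theorem~\ref{thm.main} is a wandering set argument from ergodic theory. Section~\ref{s.crit} uses {\L}ojasiewicz's inequality \cite{Loj}, a control function modeled on those of \cite{KMP}, and the broken trajectories of Morse theory.

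\subsubsection*{Notations}
\begin{itemize}
\item $\Om$ is an open set of $\RR^d$, $d\geq2$, and $O\Subset\Om$ means that $\overline O$ is a compact subset of $\Om$.
\item $|E|$ is the Lebesgue measure of $E$, and $\osc_Eu:=\sup_Eu-\inf_Eu$.
\item $S$ is the unit sphere of $\RR^d$, and $\nabla_S$ is the tangential gradient on $S$.
\item $Y$ is a parallelepiped, and $L^\infty_\sharp(Y)$ is the space of bounded $Y$-periodic functions.
\item $Z:=\{\nabla u=0\}$ is the critical set. A $C^2$-function is {\em Morse--Bott} if, near each of its points, $Z$ is a $C^1$-submanifold whose tangent spaces are the kernels of the Hessian. It is {\em Morse} if the Hessian is invertible on $Z$.
\item $\al\in(0,1)$ is a H\"older exponent. The positive constants $c,C$ may change from line to line.
\end{itemize}

\section{The general case}\label{s.gen}
\begin{Def}
Let $u\in H^1_\loc(\Om)$. As in \cite{BMT}, the field $\nabla u$ is {\em isotropically realizable} in $\Om$ if \eqref{cond} holds in $\mathscr D'(\Om)$ for some $\si\in L^\infty_\loc(\Om)$ with $\si>0$ a.e. We call it {\em strongly realizable} if one can have in addition $\si^{-1}\in L^\infty_\loc(\Om)$, and {\em continuously realizable} if one can take $\si$ continuous and everywhere positive.
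\end{Def}
Our standing assumption is
\begin{equation}\label{H}
u\in H^1_\loc(\Om),\qquad \De u\in L^\infty_\loc(\Om).
\end{equation}
By elliptic regularity, $u\in W^{2,p}_\loc(\Om)$ for all $p<\infty$, so that $\De u=0$ a.e. in $Z$. Moreover, $\nabla u$ is locally log-Lipschitz. Hence, by Osgood's theorem (see, {\em e.g.}, \cite{BCD}, Chapters~2 and~3), the system
\[
\partial_tX(t,x)=\nabla u\big(X(t,x)\big),\qquad X(0,x)=x\in\Om,
\]
has a unique maximal solution in $\Om$, on an open interval $I(x)$. The flow $X$ is continuous and its domain is open. The {\em trajectory} of $x$ is the set $\Gamma(x):=X(I(x),x)$, and an {\em arc} is the part of a trajectory covered during a compact time interval.

We fix a Borel representative of $\De u$ which is bounded on compact sets, and we put
\[
J(t,x):=\exp\left(\int_0^t\De u\big(X(s,x)\big)\,ds\right),\qquad t\in I(x).
\]
This is a positive Borel function, continuous in $t$, and
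\begin{equation}\label{coc}
J(s+t,x)=J\big(s,X(t,x)\big)\,J(t,x).
\end{equation}
We also fix an increasing sequence of open sets $O_n\Subset\Om$ with union $\Om$.

\subsection{Characterization of the isotropic realizability}
\begin{Thm}\label{thm.main}
Let $u$ satisfy \eqref{H}. Then $\nabla u$ is isotropically realizable in $\Om$ if and only if $\Gamma(x)$ is a closed subset of $\Om$ for almost every $x\in\Om$.
\end{Thm}
\begin{Cor}\label{cor.main}
Let $u$ satisfy \eqref{H}.
\begin{itemize}
\item[$i)$] If $\nabla u$ does not vanish in $\Om$, then it is isotropically realizable in $\Om$.
\item[$ii)$] If $u\in C^2(\Om)$ is a Morse function, then $\nabla u$ is isotropically realizable in $\Om$ if and only if $u$ has no local extremum.
\end{itemize}
\end{Cor}
\begin{Exa}
The gradient of $x_1^2-2x_2^2$ is realized in $\RR^2$ by $\si=|x_1|$. The potential $x_1^3-x_2^3$ has no local extremum either, but the origin attracts the quadrant $\{x_1<0<x_2\}$. Its gradient is thus realizable in no neighborhood of the origin.
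\end{Exa}
\begin{Exa}
Assumption \eqref{H} is sharp in the scale of Lebesgue spaces. Let $u(x):=x_1+\phi(x_2)$, where $\phi'$ is $1$-periodic, smooth outside $\ZZ$, and equal to $s\ln^2|s|$ for $|s|<1/4$. The gradient $\nabla u$ is periodic and nowhere zero, and $u\in W^{2,p}_\loc(\RR^2)$ for all $p<\infty$.

Near $0$ the function $T(s):=1/\big|\ln|s|\big|$ is absolutely continuous, with $T'\phi'=1$ a.e. For a small $\delta>0$ and a non-zero $\eta\in C^\infty_c(-\delta,\delta)$, $\eta\geq0$, define
\[
\ph(x):=\eta\big(x_1-T(x_2)\big)\,\big(\delta-T(x_2)\big)^+\quad\mbox{if }|x_2|<1/4,
\]
and $\ph:=0$ elsewhere. This function belongs to $W^{1,1}(\RR^2)$ and its support is close to the origin, so it is an admissible test function when $\si$ is bounded. However, $\nabla u\cdot\nabla\ph=-\eta(x_1-T)\,1_{\{T<\delta\}}$ is non-positive and not a.e. zero. Therefore, $\nabla u$ is realizable in no neighborhood of the origin. In particular, the local statement of \cite{BMT} (Theorem~2.2~$i)$), which is written for $u\in C^1$, should be read with $u\in C^2$, as its proof by rectification requires.
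\end{Exa}

\proofof{Theorem~\ref{thm.main}}
We begin with three observations on the trajectory of a point $x\notin Z$. Along it, $u$ is strictly increasing, with derivative $|\nabla u|^2$.

(a) The time spent in a compact set $A\subset\Om\setminus Z$ is at most $T_A:=\osc_Au/\min_A|\nabla u|^2$.

(b) If $\Gamma(x)$ is closed in $\Om$, then $\{t:X(t,x)\in\overline{O_n}\}$ is a compact subset of $I(x)$. Otherwise $X(t_j,x)\to y\in\Om$ along times $t_j$ tending to an end of $I(x)$. Then $u(y)$ is the supremum or the infimum of $u$ on $\Gamma(x)$. Since neither is attained, $y\notin\Gamma(x)$, a contradiction.

(c) If $\Gamma(x)$ is not closed in $\Om$, then $X(t_j,x)\to y\in\Om$ along times tending to an end of $I(x)$. Given a neighborhood $N$ of $y$, all the trajectories starting close enough to $y$ exist and remain in $N$ during a fixed time. Hence this end of $I(x)$ is infinite, and the trajectory spends an infinite time in $N$.

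\step{Sufficient condition:}
With the convention $\inf\emptyset=\infty$, define
\begin{equation}\label{mn}
m_n(x):=\inf\big\{J(t,x):t\in I(x),\ X(t,x)\in O_n\big\}.
\end{equation}
Since $O_n$ is open, the infimum can be restricted to rational times, so $m_n$ is a Borel function. We have $m_n\leq1$ in $O_n$, and by \eqref{coc}
\begin{equation}\label{mninv}
m_n\big(X(t,x)\big)\,J(t,x)=m_n(x)\quad\mbox{for all }x\in\Om,\ t\in I(x).
\end{equation}
By (b), $m_n>0$ a.e. in $\Om\setminus Z$. This also holds a.e. in $Z$, where $J(\cdot,x)=1$ for a.e. $x$. We can thus choose constants $C_n>0$ such that
\[
\big|\{x\in O_n:C_n\,m_n(x)<1\}\big|\leq2^{-n},
\]
and we set
\[
\si:=\inf_n\,C_n\,m_n.
\]
By the Borel--Cantelli lemma, for a.e. $x$ we have $C_nm_n(x)\geq1$ for all large $n$. The finitely many remaining terms are positive, so $\si>0$ a.e. Moreover, $\si\leq C_n$ in $O_n$, and $\si$ inherits identity \eqref{mninv}. By Lemma~\ref{lem.flow}~$ii)$ below, $\si$ solves \eqref{cond}.

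\step{Necessary condition:}
Let $\si$ realize $\nabla u$, and let $\mu:=\si\,dx$. By Lemma~\ref{lem.flow} the flow preserves $\mu$. Let $\theta_n(x)$ be the total time spent in $O_n$ by the trajectory of $x$. For a compact set $A\subset\Om\setminus Z$, Fubini's theorem and (a) give
\begin{align*}
\int_A\theta_n\,d\mu&=\int_\RR\mu\big(\{x\in A:t\in I(x),\ X(t,x)\in O_n\}\big)\,dt\\
&=\int_\RR\mu\big(\{y\in O_n:-t\in I(y),\ X(-t,y)\in A\}\big)\,dt\leq T_A\,\mu(O_n)<\infty.
\end{align*}
Since $\si>0$ a.e., all the $\theta_n$ are finite a.e. in $\Om\setminus Z$. By (c), almost every trajectory in $\Om\setminus Z$ is closed in $\Om$. The trajectory of a critical point is a single point, which is closed too. \cqfd

\proofof{Corollary~\ref{cor.main}}
By (a) and (c), the limit point $y$ of a non-closed trajectory is critical. This proves $i)$.

If $y$ is isolated in $Z$, the trajectory converges to $y$. Indeed, it would otherwise cross infinitely often a closed annulus around $y$ free of critical points, which contradicts (a). Thus, for a Morse function, the non-closed trajectories are the non-stationary ones in the stable and unstable manifolds of the countably many critical points. At a saddle point these are immersed $C^1$-manifolds of dimension less than $d$, hence null sets. At an extremum, one of them is a neighborhood of the point. This proves $ii)$. \cqfd

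The next lemma belongs to the theory of \cite{DiLi}; see also \cite{Bri2}, Theorem~2.1. We give the proof because our flow need not be complete.
\begin{Lem}\label{lem.flow}
Let $u$ satisfy \eqref{H}, and let $\Om_t:=\{x\in\Om:t\in I(x)\}$.
\begin{itemize}
\item[$i)$] For any $t$ and any Borel function $f\geq0$,
\begin{equation}\label{chv}
\int_{\Om_{-t}}f(y)\,dy=\int_{\Om_t}f\big(X(t,x)\big)\,J(t,x)\,dx.
\end{equation}
In particular, the flow preserves null sets.
\item[$ii)$] A function $\si\in L^\infty_\loc(\Om)$ solves \eqref{cond} in $\Om$ if and only if, for every $t$,
\begin{equation}\label{tr}
\si\big(X(t,x)\big)\,J(t,x)=\si(x)\quad\mbox{for a.e. }x\in\Om_t.
\end{equation}
\item[$iii)$] Let $O\subset V\subset\Om$ be open sets, and let $\si\in L^\infty_\loc(V)$ solve \eqref{cond} in $V$, with $0<a\leq\si\leq b$ a.e. in $O$. Then, for a.e. $x\in\Om$, every arc of $\Gamma(x)$ contained in $V$ and with both ends in $O$ satisfies $\left|\int\De u\,dt\right|\leq\ln(b/a)$.
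\end{itemize}
\end{Lem}
\begin{proof}
$i)$ Take $t>0$, the other case being symmetric. Let $K\subset\Om_t$ be compact, and let $N\subset\Om$ be a compact neighborhood of $X([0,t]\times K)$. Let $u_\ep:=\rho_\ep*u$ be a mollification of $u$, with flow $X_\ep$ and Jacobian $J_\ep$. On $N$ we have $\nabla u_\ep\to\nabla u$ uniformly, $\De u_\ep\to\De u$ in $L^1$, and $|\De u_\ep|\leq M$ for some $M$. By uniqueness and Ascoli's theorem, $X_\ep\to X$ uniformly on $[0,t]\times K$. For small $\ep$, Liouville's formula yields
\[
\int_K\big|h\big(X_\ep(s,x)\big)\big|\,dx\leq e^{Mt}\,\|h\|_{L^1(N)},\qquad 0\leq s\leq t.
\]
This bound passes to $X$, first for continuous $h$ and then for Borel $h$. Approximating $\De u$ in $L^1(N)$ by continuous functions, we deduce that $\De u_\ep(X_\ep)\to\De u(X)$ in $L^1((0,t)\times K)$. Hence $J_\ep(t,\cdot)\to J(t,\cdot)$ in $L^1(K)$.

Now let $f\in C_c(\Om_{-t})$, and take for $K$ a compact neighborhood of $X(-t,\supp f)$. The backward flows converge as well, so $\supp f\subset X_\ep(t,K)$ for small $\ep$. Passing to the limit in $\int f=\int_Kf(X_\ep)J_\ep$ gives \eqref{chv} for such $f$, and thus for all Borel $f\geq0$.

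$ii)$ Assume \eqref{tr}, and let $\ph\in C^\infty_c(\Om)$. For small $|t|$, formula \eqref{chv} gives $\int\si\ph=\int\si(x)\,\ph(X(t,x))\,dx$. Differentiating at $t=0$ we obtain \eqref{cond}.

Conversely, assume \eqref{cond} and let $\si_\ep:=\rho_\ep*\si$. The commutator lemma (\cite{DiLi}, Lemma~II.1) states that $\dv(\si_\ep\beta)-\rho_\ep*\dv(\si\beta)\to0$ in $L^1_\loc$ for any vector field $\beta\in W^{1,1}_\loc$ and any $\si\in L^\infty_\loc$. Hence $r_\ep:=\nabla\si_\ep\cdot\nabla u+\si_\ep\De u\to0$ in $L^1_\loc(\Om)$. By the chain rule,
\[
\si_\ep\big(X(t,x)\big)J(t,x)-\si_\ep(x)=\int_0^tr_\ep\big(X(s,x)\big)J(s,x)\,ds.
\]
Thanks to \eqref{chv} we can pass to the limit in $L^1_\loc(\Om_t)$, which yields \eqref{tr}.

$iii)$ For an arc $X([s,t],x)$ with $s,t$ rational, apply $ii)$ in $V$ at the point $X(s,x)$. By $i)$ this excludes only a null set of points $x$. The conditions on $(s,t)$ are open and the integral is continuous in $(s,t)$, so the bound extends to all arcs.
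\end{proof}

\subsection{Conductivities bounded from below}
\subsubsection{Strong realizability in an open set}
\begin{Thm}\label{thm.strong}
Let $u$ satisfy \eqref{H}. Then $\nabla u$ is strongly realizable in $\Om$ if and only if for every open set $O\Subset\Om$ there is a constant $C_O$ such that, for a.e. $x\in O$,
\begin{equation}\label{bd}
\left|\int_0^t\De u\big(X(s,x)\big)\,ds\right|\leq C_O\quad\mbox{whenever }X(t,x)\in O.
\end{equation}
\end{Thm}
\begin{Rem}\label{rem.C2}
If $\inf|\nabla u|>0$ and $\De u$ is bounded, then \eqref{bd} holds, because $|t|\leq\osc_Ou/\inf|\nabla u|^2$. We thus recover the existence statements of \cite{BMT} (Theorem~2.14) and \cite{Bri2} (Theorem~2.1).

If $u\in C^2(\Om)$, then by continuity \eqref{bd} holds for every $x\in O$ as soon as it holds almost everywhere. Taking $x\in Z$, we see that strong realizability forces $\De u=0$ on $Z$.
\end{Rem}
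\begin{Exa}
One cannot conclude strong realizability in Corollary~\ref{cor.main}~$i)$. The potential $u(x):=e^{x_2}(\cos x_1+\frac12)$ has no critical point in $\RR^2$, and its gradient is realized by $\si=e^{x_2}(1-\cos x_1)$. In the strip $\{0<x_1<\pi\}$ the trajectories are the graphs
\[
e^{x_2}\,\sin x_1\,\sqrt{\tan(x_1/2)}=\ep,
\]
along which $\De u\,dt=-\,dx_1/(2\sin x_1)$. For small $\ep$ such a graph meets the segment $[0,\pi]\times\{0\}$ at two points, which tend to its ends as $\ep\to0$. The integral of $\De u$ between these points tends to infinity, so \eqref{bd} fails.
\end{Exa}
\proofof{Theorem~\ref{thm.strong}}
The necessity is Lemma~\ref{lem.flow}~$iii)$ with $V=\Om$. For the sufficiency, let $n(x)$ be the least $n$ such that $\Gamma(x)$ meets $O_n$. This Borel function is constant along trajectories. Hence $\si(x):=m_{n(x)}(x)$, with $m_n$ defined by \eqref{mn}, satisfies \eqref{tr}. If $x\in O_n$, then $n(x)\leq n$, so the infimum defining $\si(x)$ runs over a non-empty set of times at which $X(t,x)\in O_n$. By \eqref{bd} we get $|\ln\si|\leq C_{O_n}$ a.e. in $O_n$, and Lemma~\ref{lem.flow}~$ii)$ concludes the proof. \cqfd

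\subsubsection{Realizability in the torus}
When $\nabla u$ is periodic the flow is complete, and we take a periodic representative of $\De u$.
\begin{Thm}\label{thm.torus}
Let $u$ satisfy \eqref{H} in $\RR^d$, with $\nabla u$ $Y$-periodic, and let $m(x):=\inf_{t\in\RR}J(t,x)$.
\begin{itemize}
\item[$i)$] The function $m$ is $Y$-periodic, and is the largest solution of \eqref{cond} in $\RR^d$ with values in $[0,1]$. Hence $\nabla u$ is realizable with an a.e. positive $\si\in L^\infty_\sharp(Y)$ if and only if $m>0$ a.e.
\item[$ii)$] The field $\nabla u$ is realizable with $\si,\si^{-1}\in L^\infty_\sharp(Y)$ if and only if
\begin{equation}\label{bdY}
\esssup_{x\in\RR^d}\ \sup_{t\in\RR}\left|\int_0^t\De u\big(X(s,x)\big)\,ds\right|<\infty.
\end{equation}
In this case the least value of the contrast $\esssup\si/\essinf\si$ is $1/\essinf m$.
\item[$iii)$] Assume that for a.e. $x\notin Z$ the trajectory of $x$ reaches $\{u=0\}$, at the time $\tau(x)$. Then \eqref{bdY} holds if and only if $\int_0^{\tau(x)}\De u(X(s,x))\,ds$ is essentially bounded in $\RR^d\setminus Z$.
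\end{itemize}
\end{Thm}
\begin{Rem}
Parts $ii)$ and $iii)$ close the gap between the classes $L^\infty$ and $C^1$ in \cite{BMT} (Theorem~2.16). They also show that the boundedness of the integrals of $\De u$ along the flow is sufficient whatever the critical set. This was conjectured in \cite{Bri1} for isolated critical points, and proved there when the trajectories are bounded.
\end{Rem}
\proofof{Theorem~\ref{thm.torus}}
$i)$ Clearly $m$ is periodic and $0\leq m\leq1$. By \eqref{coc} it satisfies \eqref{tr}, so it solves \eqref{cond}. If $\si$ is a solution with $0\leq\si\leq1$, then \eqref{tr} gives $\si\leq J(t,\cdot)$ a.e. for all rational $t$, whence $\si\leq m$ a.e.

$ii)$ The necessity is Lemma~\ref{lem.flow}~$iii)$. Conversely, \eqref{bdY} implies that $\essinf m>0$, and $m$ is then a conductivity of contrast at most $1/\essinf m$. Any conductivity normalized by $\esssup\si=1$ satisfies $\si\leq m$, so its contrast is at least $1/\essinf m$.

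$iii)$ One implication is obvious. For the other, set $\si_0(x):=J(\tau(x),x)$ on the open invariant subset of $\RR^d\setminus Z$ where $\tau$ is defined, and $\si_0:=1$ elsewhere. Since $\tau(X(t,x))=\tau(x)-t$ and $J=1$ a.e. in $Z$, the function $\si_0$ satisfies \eqref{tr}. It is bounded from above and below, so Lemma~\ref{lem.flow} yields \eqref{bdY}. \cqfd

\section{Pointwise conditions at the critical points}\label{s.crit}
We say that $u$ satisfies the {\em {\L}ojasiewicz inequality} at $x_0$ if, for some $\la\in(0,1)$,
\begin{equation}\label{loj}
|u-u(x_0)|^\la\leq C\,|\nabla u|\quad\mbox{near }x_0.
\end{equation}
By \cite{Loj}, every real-analytic function satisfies \eqref{loj} at every point.

\subsection{Local realizability}
\begin{Thm}\label{thm.loc}
Let $k\geq2$, and let $u$ be of class $C^{k,\al}$ near $x_0\in\RR^d$, with
\[
u(x_0+x)=u(x_0)+P(x)+o(|x|^k),
\]
where $P$ is a non-zero homogeneous polynomial of degree $k$.
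\begin{itemize}
\item[$i)$] If $\nabla u$ is strongly realizable near $x_0$, then $\De P$ vanishes at every critical point of $P|_S$. If it is continuously realizable near $x_0$, then $P$ is harmonic.
\item[$ii)$] Assume that $\nabla P\neq0$ on $S$. If $P$ is harmonic, then $\nabla u$ is continuously realizable near $x_0$. If merely
\begin{equation}\label{DP}
|\De P|\leq C\,|\nabla_SP|\quad\mbox{on }S,
\end{equation}
then $\nabla u$ is strongly realizable near $x_0$.
\end{itemize}
\end{Thm}
\begin{Rem}
When $\nabla P\neq0$ on $S$, the theorem characterizes continuous realizability. It also characterizes strong realizability if moreover $P|_S$ is a Morse function, which is the generic case, since \eqref{DP} is then equivalent to the condition in $i)$.

For $k=2$, a non-degenerate critical point is strongly, or continuously, realizable if and only if $\De u(x_0)=0$. Here the H\"older continuity of the Hessian cannot be dropped: \cite{Bri1} contains a $C^2$ saddle with $\De u(x_0)=0$ near which the integrals in \eqref{bd} are unbounded.
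\end{Rem}
In dimension two no assumption on $P$ is needed.
\begin{Thm}\label{thm.plane}
Let $u$ be of class $C^\infty$ near a critical point $x_0\in\RR^2$, and constant in no neighborhood of $x_0$. The following assertions are equivalent:
\begin{itemize}
\item[$i)$] $\nabla u$ is strongly realizable near $x_0$;
\item[$ii)$] $\nabla u$ is continuously realizable near $x_0$;
\item[$iii)$] the Taylor series of $u-u(x_0)$ at $x_0$ is not zero, and its first non-zero homogeneous term is harmonic.
\end{itemize}
\end{Thm}
For regular conductivities the harmonicity of the leading term is classical (see \cite{HaWi}). Theorem~\ref{thm.plane} provides the converse, and shows that in the plane the harmonicity persists for measurable conductivities. The following example shows that it does not persist in every dimension.
\begin{Exa}\label{exa.quintic}
In $\RR^{36}$ let $P(x):=12\,x_1^5-8\,x_1^3\,|x|^2+3\,x_1|x|^4$. A direct computation gives
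\[
\De P=432\,x_1\big(|x|^2-x_1^2\big),\qquad |\nabla_SP|=\big(60x_1^4-24x_1^2+3\big)\sqrt{1-x_1^2}\quad\mbox{on }S.
\]
The quartic factor has no real root, and $P=\pm7$ at the two poles of $S$. Hence $\nabla P\neq0$ on $S$ and \eqref{DP} holds. By Theorem~\ref{thm.loc}, the field $\nabla P$ is strongly but not continuously realizable near the origin.
\end{Exa}

\proofof{Theorem~\ref{thm.loc}}
We may assume that $x_0=0$ and $u(0)=0$. Writing $x=r\om$ with $\om\in S$, we have
\begin{equation}\label{tay}
|u|\leq Cr^k,\qquad|\nabla u-\nabla P|\leq Cr^{k-1+\al},\qquad|\De u-\De P|\leq Cr^{k-2+\al}.
\end{equation}

$i)$ Let $\si$ realize $\nabla u$ near $0$, with $0<a\leq\si\leq b$. As $\ep\to0$, the functions $\ep^{-k}u(\ep\,\cdot)$ converge to $P$ in $C^1_\loc(\RR^d)$. Along a subsequence, $\si(\ep\,\cdot)$ converges weakly-$*$ on every ball to some $\si_0$. Therefore $a\leq\si_0\leq b$ and $\dv(\si_0\nabla P)=0$ in $\RR^d$. If $\si$ is continuous, then $\si_0$ is constant and $P$ is harmonic.

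In general, Lemma~\ref{lem.flow}~$iii)$ and continuity give $|\int\De P\,dt|\leq\ln(b/a)$ on every arc of the flow of $\nabla P$. Let $\om$ be a critical point of $P|_S$, so that $\nabla P(\om)=kP(\om)\,\om$. If $P(\om)=0$, then $\om$ is stationary and the integral is $t\,\De P(\om)$ with $t$ arbitrary. If $P(\om)\neq0$, the open ray through $\om$ is a trajectory, and the integral from $r_1\om$ to $r_2\om$ is
\[
\frac{\De P(\om)}{kP(\om)}\,\ln\frac{r_2}{r_1},\qquad\mbox{with }r_1,r_2>0\mbox{ arbitrary}.
\]
In both cases $\De P(\om)=0$.

\smallskip
$ii)$ By \eqref{tay} we have $|\nabla u|\geq cr^{k-1}$ in a small ball $B$ centered at $0$, of radius less than $1$. If $P$ is harmonic, then $|\De u|\leq Cr^{k-2+\al}$, and Lemma~\ref{lem.cont} below applies with $\la=(k-1)/k$ and $\beta=\al/k$.

Now assume \eqref{DP}. By Theorem~\ref{thm.strong} it is enough to bound $\int|\De u|\,dt$ uniformly over the arcs contained in $B\setminus\{0\}$. Along such an arc, use the time $s$ defined by $ds=r^{k-2}dt$. Then
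\[
\frac{d\om}{ds}=\nabla_SP(\om)+O(r^\al),\qquad\frac{du}{ds}=r^{2-k}|\nabla u|^2\geq c\,r^k.
\]
The function $\Phi:={\rm sgn}(u)\,|u|^{\al/k}$ is absolutely continuous along the arc. Since $|u|\leq Cr^k$, it satisfies $|\Phi|\leq Cr^\al$ and $d\Phi/ds\geq c\,r^\al$, except possibly at the one time where $u=0$. Set
\[
G:=P(\om)+\Phi,\qquad N:=|\nabla_SP(\om)|+r^{\al/2}.
\]
After shrinking $B$, Young's inequality gives
\begin{equation}\label{dG}
\frac{dG}{ds}\geq|\nabla_SP|^2-Cr^\al|\nabla_SP|+c\,r^\al\geq c\,N^2.
\end{equation}

The function $P|_S$ is analytic on a compact manifold. By the {\L}ojasiewicz inequality and compactness, the set $V$ of its critical values is finite, and $\dist(P(\om),V)^\la\leq C|\nabla_SP(\om)|$ on $S$ for some $\la\in[\frac12,1)$. It follows that
\begin{equation}\label{GV}
\dist(G,V)^\la\leq C|\nabla_SP|+Cr^{\al\la}\leq CN.
\end{equation}
Using successively \eqref{tay} with \eqref{DP}, then \eqref{dG} and \eqref{GV}, we obtain
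\[
\int|\De u|\,dt\leq C\int N\,ds\leq C\int\frac{dG}{N}\leq C\int\frac{dG}{\dist(G,V)^\la}.
\]
Since $G$ is increasing with values in a fixed bounded interval, and $\la<1$, the last integral is bounded independently of the arc. \cqfd

\begin{Lem}\label{lem.cont}
Let $u$ be of class $C^2$ near $x_0$, with $u(x_0)=0$. Assume that \eqref{loj} holds and that, for some $\beta\in(0,1)$,
\[
|u|^{1-\beta}\,|\De u|\leq C\,|\nabla u|^2\quad\mbox{near }x_0.
\]
Then $\nabla u$ is continuously realizable near $x_0$.
\end{Lem}
\begin{proof}
Let $B$ be a ball centered at $x_0$ in which both inequalities hold. Along an arc in $B\cap\{u\neq0\}$, the length element is at most $C|u|^{-\la}du$, and $|\De u|\,dt\leq C|u|^{\beta-1}du$.

Let $x$ belong to a much smaller concentric ball $B'$, with $u(x)\neq0$. Follow its trajectory in the direction in which $|u|$ decreases, as long as $u\neq0$. The length covered is at most $C|u(x)|^{1-\la}$, so we remain in a compact subset of $B$. By \eqref{loj}, $u$ tends to $0$ at a time $\tau(x)\in[-\infty,\infty]$. Put $\tau(x):=0$ if $u(x)=0$, and define
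\[
w(x):=\int_0^{\tau(x)}\De u\big(X(s,x)\big)\,ds,\qquad x\in B'.
\]
Let $w_\ep$ be the same integral stopped as soon as $|u|\leq\ep$. The flow is transverse to the levels $\{u=\pm\ep\}$, so $w_\ep$ is continuous in $B'$. Since $|w-w_\ep|\leq C\ep^\beta$, the function $w$ is continuous too. Finally, $\tau(X(t,x))=\tau(x)-t$ along the non-stationary arcs in $B'$, and $J=1$ a.e. in $Z$. Hence $\si:=e^w$ satisfies \eqref{tr} in $B'$.
\end{proof}

\proofof{Theorem~\ref{thm.plane}}
A non-zero homogeneous harmonic polynomial in the plane has the form ${\rm Re}(az^k)$, so its gradient does not vanish on $S$. Thus $iii)$ implies $ii)$ by Theorem~\ref{thm.loc}, and $ii)$ obviously implies $i)$.

Assume $i)$. We use the following classical representation (see \cite{AIM}, Chapters~5 and~16): a solution in a disk of a uniformly elliptic equation $\dv(\si\nabla u)=0$ with measurable coefficients can be written $u=h\circ\chi$, where $h$ is harmonic and $\chi$ is a quasiconformal homeomorphism. Here $h$ is not constant and $\chi^{-1}$ is locally H\"older continuous. Hence $\sup_{|x-x_0|<r}|u-u(x_0)|\geq c\,r^M$ for some $M$ and all small $r$, so the Taylor series of $u-u(x_0)$ is not zero.

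Write its first non-zero term as $P=r^kg(\theta)$, where $g$ is a trigonometric polynomial of degree at most $k$. After a rotation and a multiplication by a constant, $g(0)=\max|g|=1$. Since $\De P=r^{k-2}(g''+k^2g)$, Theorem~\ref{thm.loc}~$i)$ gives $g''(0)=-k^2$. This is the case of equality in Bernstein's inequality, and we recall why it forces $g=\cos k\theta$.

The function $f:=\cos k\theta-g$ vanishes to order at least three at $0$. At the $2k$ nodes $\theta_j:=j\pi/k$ we have $(-1)^jf(\theta_j)\geq0$. If $f(\theta_j)=0$, then $|g|$ is maximal at $\theta_j$, so $f'(\theta_j)=0$. Let $q\geq1$ be the number of nodes at which $f$ vanishes. They account for at least $2q+1$ zeros counted with multiplicity, and they are ends of at most $2q$ of the intervals $(\theta_j,\theta_{j+1})$. The function $f$ changes sign in each of the other intervals. Thus $f$ has at least $2k+1$ zeros in a period, whence $f=0$. Therefore $P$ is harmonic. \cqfd

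\subsection{Realizability in the whole space}
\begin{Thm}\label{thm.glob}
Let $u$ satisfy \eqref{H} in $\RR^d$, and assume that
\begin{equation}\label{inf}
\nabla u\mbox{ is periodic}\qquad\mbox{or}\qquad\liminf_{|x|\to\infty}|\nabla u(x)|>0.
\end{equation}
\begin{itemize}
\item[$i)$] Assume that each critical point is isolated or satisfies \eqref{loj}, as is the case when $u$ is real-analytic. Then $\nabla u$ is strongly realizable in $\RR^d$ if and only if it is strongly realizable near each critical point.
\item[$ii)$] Assume that $u\in C^{2,\al}_\loc(\RR^d)$ is a Morse--Bott function. Then $\nabla u$ is strongly realizable in $\RR^d$ if and only if $\De u=0$ on $Z$.
\item[$iii)$] Assume that $u\in C^{2,\al}_\loc(\RR^d)$ is a Morse function satisfying the second condition of \eqref{inf}. Then $\nabla u$ is continuously realizable in $\RR^d$ if and only if $\De u=0$ on $Z$ and there are real numbers $(w_p)_{p\in Z}$ such that
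\begin{equation}\label{het}
\int_\RR\De u\big(X(t,x)\big)\,dt=w_p-w_q
\end{equation}
for every trajectory going from a critical point $p$ to a critical point $q$.
\end{itemize}
\end{Thm}
\begin{Exa}
For $a\in[0,2]$, consider in $\RR^3$ the potential
\[
u(x):=x_1-\tfrac12\sin x_1\,(1+\cos x_2)(1+\cos x_3)+6\,(\cos x_3-\cos x_2)-a\sin x_1\sin^2x_2,
\]
whose gradient is periodic with a non-zero average. The derivatives $\partial_2u$ and $\partial_3u$ are non-vanishing multiples of $\sin x_2$ and $\sin x_3$ respectively. It follows that the critical points are $(\pm\pi/3,0,0)$ modulo $2\pi\ZZ^3$. At these points the Hessian is diagonal, with entries
\[
2\sin x_1,\qquad 6+(1-2a)\sin x_1,\qquad\sin x_1-6.
\]
They are thus saddle points, at which $\De u=(4-2a)\sin x_1$. By Corollary~\ref{cor.main}, $\nabla u$ is isotropically realizable in $\RR^3$ for every $a\in[0,2]$. By Theorem~\ref{thm.glob}, it is strongly realizable exactly when $a=2$.
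\end{Exa}

\proofof{Theorem~\ref{thm.glob}}
$i)$ Only the sufficiency needs a proof. We first claim that for every $r>0$ there is $\delta(r)>0$ such that $u$ increases by at least $\delta(r)$ along any arc whose ends are at distance at least $r$.

Otherwise, there are such arcs $\ga_n$, starting from points $x_n$, along which the increase $\int_{\ga_n}|\nabla u|\,d\ell$ tends to $0$. We may assume that $x_n$ is bounded: in the periodic case we translate the arcs, and in the other case this follows from \eqref{inf}. So, along a subsequence, $x_n\to x_*$. For a small $\rho<r/2$ and large $n$, the arc $\ga_n$ contains a subarc which lies in the annulus $\{\rho/2\leq|x-x_*|\leq\rho\}$ and has length at least $\rho/2$. If $x_*$ is a regular point or an isolated critical point, then $|\nabla u|\geq c$ in the annulus, and the increase is at least $c\rho/2$, a contradiction. If \eqref{loj} holds at $x_*$, the length of the subarc is at most $C\int|u-u(x_*)|^{-\la}du$. This integral is taken over an interval whose length tends to $0$, which is again a contradiction. The claim follows.

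Let $O$ be a bounded open set, and consider an arc with both ends in $O$. Cut it successively at the first time when it is at distance $r$ from the previous cut. By the claim this produces at most $1+\osc_Ou/\delta(r)$ pieces, each lying in the closed ball of radius $r$ around its initial point. Taking $r=1$, we see that all such arcs lie in one compact set $K$.

The field $\nabla u$ is strongly realizable near each point of $K$: near the critical points by assumption, and near the others by Remark~\ref{rem.C2}. So $K$ is covered by finitely many open balls $B_j$, each carrying a conductivity of contrast at most some $M$. Choose $r$ such that every closed ball of radius $r$ centered in $K$ lies in one of the $B_j$. By Lemma~\ref{lem.flow}~$iii)$, for almost every trajectory each piece contributes at most $\ln M$ to $|\int\De u\,dt|$. Hence \eqref{bd} holds with $C_O=\big(1+\osc_Ou/\delta(r)\big)\ln M$, and Theorem~\ref{thm.strong} applies.

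\smallskip
$ii)$ The necessity is in Remark~\ref{rem.C2}. Conversely, let $x_0\in Z$, and normalize $u(x_0)=0$. Near $x_0$ the function $u$ vanishes on $Z$. Expanding at the nearest point of $Z$ and using $\De u=0$ on $Z$, we get
\begin{equation}\label{MB}
|u|\leq C\dist(\cdot,Z)^2,\qquad|\nabla u|\geq c\dist(\cdot,Z),\qquad|\De u|\leq C\dist(\cdot,Z)^\al.
\end{equation}
Thus \eqref{loj} holds with $\la=1/2$, and Lemma~\ref{lem.cont} applies with $\beta=\al/2$. We conclude by $i)$.

\smallskip
$iii)$ If $\si$ is a continuous positive conductivity, then $\De u=0$ on $Z$ and \eqref{tr} holds everywhere. Letting $t\to\pm\infty$ gives \eqref{het} with $w_p:=\ln\si(p)$.

Conversely, assume the two conditions. The set $Z$ is finite, and it consists of saddle points since $\De u=0$ there. Let $\varrho(s):=\dist(s,u(Z))$. By \eqref{inf} and \eqref{MB} we have, outside $Z$,
\begin{equation}\label{dom}
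\frac1{|\nabla u|}\leq C\big(1+\varrho(u)^{-1/2}\big),\qquad\frac{|\De u|}{|\nabla u|^2}\leq C_K\big(1+\varrho(u)^{\al/2-1}\big),
\end{equation}
the first estimate in $\RR^d$ and the second one in each compact set $K$.

Let $\G$ be the set of broken trajectories parametrized by $u$. These are the continuous curves $\ga:\RR\to\RR^d$ such that $u(\ga(s))=s$ for all $s$, and $\ga'=(\nabla u/|\nabla u|^2)(\ga)$ wherever $\ga\notin Z$. We endow $\G$ with the metrizable topology of locally uniform convergence. By the first estimate of \eqref{dom}, a solution of this equation can be continued in each direction for all $s$, or until it reaches a critical point. From there it can be continued along the unstable or the stable manifold of the saddle. Hence the continuous map
\[
e:\G\times\RR\to\RR^d,\qquad e(\ga,s):=\ga(s),
\]
is onto. The same estimate shows that $\G$ is equicontinuous. Since $\G$ is closed under locally uniform limits, Ascoli's theorem implies that $e$ is proper. By the second estimate and dominated convergence, the function
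\[
F(\ga,s):=\int_0^s\frac{\De u}{|\nabla u|^2}\big(\ga(s')\big)\,ds'
\]
is continuous on $\G\times\RR$.

For $p\in Z$, let $\G_p$ be the closed set of curves passing through $p$, and put
\[
A(\ga):=w_p+F\big(\ga,u(p)\big)\quad\mbox{for }\ga\in\G_p.
\]
If $\ga$ passes through $p$ and next through $q$, then $F(\ga,u(q))-F(\ga,u(p))$ is the integral in \eqref{het}. So these definitions are compatible, and $A$ is continuous on the finite union of the $\G_p$. By Tietze's theorem we extend $A$ continuously to $\G$, and we set $W(\ga,s):=A(\ga)-F(\ga,s)$.

Suppose that two distinct curves $\ga,\tilde\ga\in\G$ satisfy $\ga(s)=\tilde\ga(s)$. By uniqueness outside $Z$, they both pass through some $p\in Z$ and they coincide between $s$ and $u(p)$. Hence
\[
W(\ga,s)=w_p+\int_s^{u(p)}\frac{\De u}{|\nabla u|^2}\big(\ga(s')\big)\,ds'=W(\tilde\ga,s).
\]
Therefore $W=w\circ e$ for a function $w$ on $\RR^d$, which is continuous because $e$ is proper and onto. Along a trajectory we have $ds=|\nabla u|^2dt$, so that
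\[
w\big(X(t,x)\big)=w(x)-\int_0^t\De u\big(X(t',x)\big)\,dt'.
\]
By Lemma~\ref{lem.flow}~$ii)$, the continuous positive function $\si:=\exp(w)$ solves \eqref{cond} in $\RR^d$. \cqfd

\end{document}
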